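\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$\parfillskip=0pt\endtrivlist}

\begin{document}
\title{Three-Dimensional Range Reporting in $o(n\log n)$ Space\\ with Optimal Search Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a data structure for three-dimensional orthogonal range reporting that occupies $O(n\log n/\log\log n)$ words and has query time $O(\log\log U+k\log\log\log n)$. Here $n$ is the number of points, $U$ bounds their coordinates, and $k$ is the output size. Emptiness is decided in $O(\log\log U)$ time. Earlier structures with this search time use either $O(n\log^{1+\eps}n)$ space and constant time per point (Chan, Larsen, and P\u{a}tra\c{s}cu, SoCG'11, improving on Karpinski and Nekrich, COCOON'09) or $O(n\log n\log\log n)$ space and $O(\log\log n)$ time per point (Nekrich, SODA'21).

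Our result is one end of a trade-off whose other end is $O(n\log^{1+\eps}n)$ space with $O(\log\log U+k)$ time. The expected construction time is $O(n\log^2n)$ throughout. We also prove that the trade-off is optimal among data structures that recover each reported point from records belonging to that point.
\end{abstract}

\section{Introduction}
In orthogonal range reporting we preprocess a set $P$ of $n$ points, and a query asks for the $k$ points of $P$ inside an axis-parallel box. We study the static problem on the word RAM for three-dimensional points with integer coordinates bounded by $U$. In this paper we show that the optimal search time can be attained with $o(n\log n)$ words of space.

Chazelle~\cite{Ch88} obtained $O(n\log^{1+\eps}n)$ space with query time $O(\log^2n+k)$. Later work kept this space bound and lowered the time. Alstrup, Brodal, and Rauhe~\cite{ABR00} reached $O(\log n+k)$. Karpinski and Nekrich~\cite{KN09} reached $O(\log\log U+(\log\log n)^3+k)$, with construction time $O(n\log^4n\log\log n)$. Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP11} reached $O(\log\log U+k)$. For $U=n^{O(1)}$ the last bound is optimal among structures of size $n\log^{O(1)}n$, even for emptiness queries~\cite{PT06,CLP11}.

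Less space suffices if each reported point may cost more than constant time. Karpinski and Nekrich~\cite{KN09} used $O(n\log n(\log\log n)^3)$ words with $O(\log\log n)$ time per point. The five-sided structures of Nekrich~\cite{N21}, after the usual logarithmic overhead for a sixth side, give $O(n\log n\log\log n)$ words with optimal search time, and $O(n\log n)$ words with an additional $O(\log^\eps n)$ in the search time. Table~\ref{table:3dim} lists these bounds.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Source & Query Time & Space\\ \hline
\cite{Ch88} & $O(\log^2n+k)$ & $O(n\log^{1+\eps}n)$\\
\cite{ABR00} & $O(\log n+k)$ & $O(n\log^{1+\eps}n)$\\
\cite{KN09} & $O(\log\log U+(\log\log n)^3+k)$ & $O(n\log^{1+\eps}n)$\\
\cite{CLP11} & $O(\log\log U+k)$ & $O(n\log^{1+\eps}n)$\\
\cite{KN09} & $O(\log\log U+(\log\log n)^3+k\log\log n)$ & $O(n\log n(\log\log n)^3)$\\
\cite{N21}$\dagger$ & $O(\log\log U+k\log\log n)$ & $O(n\log n\log\log n)$\\
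\cite{N21}$\dagger$ & $O(\log\log U+(k+1)\log^\eps n)$ & $O(n\log n)$\\ \hline
This paper & $O(\log\log U+k\log\log\log n)$ & $O(n\log n/\log\log n)$\\
This paper & $O(\log\log U+k\log(2+\log_b\log n))$ & $O(b\,n\log n/\log\log n)$\\ \hline
\end{tabular}
\caption{\label{table:3dim}Range reporting in three dimensions; $2\le b\le\log n$. Rows marked $\dagger$ are derived from structures for five-sided queries.}
\end{table}

Our main result, Theorem~\ref{theor:main}, is a data structure with a parameter $b$, $2\le b\le\log n$. It uses $O(b\,n\log n/\log\log n)$ space, is built in $O(n\log^2n)$ expected time, and has worst-case query time $O(\log\log U+k\,\psi(b,k))$, where
\[
\psi(b,k)=\log\Bigl(2+\frac{\log\log n}{\log(b+\log k)}\Bigr)
\]
and the second term is absent if $k=0$. For $b=2$ we have $\psi=O(\log\log\log n)$. Compared with~\cite{N21}, this saves a factor $(\log\log n)^2$ in space at the optimal search time, and the cost per point drops exponentially. With the same space the query time is $O(\log\log U+k)$ whenever $k\le\log\log n/\log\log\log n$ or $k\ge2^{\log^\eps n}$. For $b=\log^\eps n$ we recover the space and query bounds of~\cite{CLP11}.

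We do not obtain $O(\log\log U+k)$ time for all $k$ in $n\log^{1+o(1)}n$ space. Theorem~\ref{theor:lower} shows that this is impossible for \emph{decoding schemes}, in which the coordinates of a point are recovered by following records that belong to that point. In this model $\Omega(n\log n/\log\log n)$ words are always needed, and $\psi(b,k)$ is the optimal cost per point for $k\ge\log^2n$. In particular, constant time per point requires $n\log^{1+\Omega(1)}n$ words. The question remains open for unrestricted word RAM structures.

Several ingredients come from earlier work. The recursive grid is due to~\cite{ABR00}, and we apply it to three-dimensional queries as in~\cite{KN09,N21}. Decoding by short pointers goes back to~\cite{Ch88} and to the ball inheritance problem of~\cite{CLP11}. Nekrich~\cite{N20} stored the points of a shallow cutting cell in $O(\log\log n)$ bits each and decoded them through enclosing cells. Our contribution is a cover of all six-sided boxes with at most $\tau$ points that stores $O(\log_\tau^2n)$ copies of a point on average and serves both for searching and for decoding. Because the number of copies falls quadratically in $\log\tau$, the pointer lengths can grow doubly exponentially from one cover to the next.

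Logarithms are binary, $\eps>0$ is an arbitrary constant, and a word has $\Omega(\log U+\log n)$ bits. Section~\ref{sec:prelim} collects tools. The covers are constructed in section~\ref{sec:cover} and the data structure in section~\ref{sec:main}. Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}
\label{sec:prelim}
We assume that $n$ is sufficiently large and put $L=\lceil\log n\rceil$. By reduction to rank space~\cite{GBT84} we may assume that $P$ lies on the grid $\Gamma=\{0,\ldots,2^L-1\}^3$ and that no two points agree in any coordinate. The reduction costs $O(n)$ words, $O(n\log n)$ expected preprocessing time, and $O(\log\log U)$ time per query~\cite{W83}. After the reduction we only use words of $\Theta(L)$ bits.

A \emph{box} is a subset of $\Gamma$ that is a product of three integer intervals. A box $Q$ \emph{spans} a box $B$ along $x$ if the $x$-interval of $Q$ contains that of $B$. A box $Q\subseteq B$ is \emph{$x$-anchored} in $B$ if their $x$-intervals have the same left end or the same right end. The same terms apply to $y$ and $z$. A box anchored on all three axes is a dominance range in $B$.

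The first lemma states the known facts about shallow cuttings for dominance ranges~\cite{A08,AT18}, applied to the eight corners of a box. The search is a planar orthogonal point location query~\cite{C13}.

\begin{lemma}\label{lemma:cut}\cite{A08,AT18,C13}
Let $S$ be a set of $m$ points in a box $B$ and let $1\le\tau\le m$. There are $O(m/\tau)$ boxes in $B$, each with $O(\tau)$ points of $S$, and a data structure of $O(m/\tau)$ words with the following property. Given a box $Q$ that is anchored in $B$ on all three axes, in $O(\log L)$ time it either finds one of these boxes that contains $Q$ or correctly concludes that $|Q\cap S|>\tau$. The expected construction time is $mL^{O(1)}$.
\end{lemma}

At a polylogarithmic cost in space we can drop the anchoring condition. We will use the next two lemmas only for sparse subsets of $P$.

\begin{lemma}\label{lemma:locate}
Let $S\subseteq P$ have $m\ge1$ points and let $\sigma\ge1$. There are $O(1+mL^3/\sigma)$ boxes, called regions, each with $O(\sigma)$ points of $S$, and a data structure of $O(1+mL^3/\sigma)$ words, called the locator, with the following property. Given a box $Q$, in $O(\log L)$ time the locator either partitions $Q$ into at most eight boxes and finds a region containing each of them, or fails. It fails only if $|Q\cap S|>\sigma$. The expected construction time is $mL^{O(1)}$.
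\end{lemma}
\begin{proof}
A dyadic box is a product of intervals of the form $[i2^j,(i+1)2^j)$. Call it heavy if it contains more than $\sigma$ points of $S$. If $\Gamma$ is not heavy, it is the only region. Otherwise we apply Lemma~\ref{lemma:cut} with $\tau=\sigma$ to every heavy box. The regions are the resulting boxes, together with all non-heavy halves of heavy boxes. A point lies in $(L+1)^3$ dyadic boxes, which gives the size bound. The heavy boxes and their halves are kept in a perfect hash table~\cite{FKS84}.

An interval can be split in constant time into at most two parts, each a prefix or a suffix of a dyadic interval. Thus $Q$ splits into at most eight boxes, each anchored on all axes in some dyadic box $D$. If $D$ is heavy, we use Lemma~\ref{lemma:cut}. Otherwise consider the chain of at most $3L+1$ dyadic boxes from $D$ to $\Gamma$ in which we repeatedly double first the $x$-interval, then the $y$-interval, and then the $z$-interval. Binary search finds the last non-heavy box of the chain, and this box is a region.
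\end{proof}

\begin{lemma}\label{lemma:wasteful}
A set $S\subseteq P$ of $m\ge1$ points can be stored in $O(mL^4)$ words so that range reporting takes $O(\log L+k)$ time. The expected construction time is $mL^{O(1)}$.
\end{lemma}
\begin{proof}
This is the usual doubling argument~\cite{A08,KN09}. We build locators for $\sigma_i=2^i\lceil\log L\rceil$, $i=0,1,\ldots$, until $\sigma_i\ge m$. The points of every region are found with a range tree and stored in a list. A query tries the locators in this order and scans the regions returned by the first one that succeeds. If its index is $i$, the time is $O(\sigma_i)$, and either $i=0$ or $k>\sigma_i/2$.
\end{proof}

Sets of polylogarithmic size can be searched without storing their coordinates. The five-sided version of the following lemma appears in~\cite{N21}; we prove the six-sided version in the Appendix. The \emph{index} of a point in a set is its position in the $x$-order of that set.

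\begin{lemma}\label{lemma:small}
A set $S\subseteq P$ of $m\le L^{O(1)}$ points can be preprocessed in $O(1+m\log L)$ time into $O(L+m\log L)$ bits so that the indices of the $k$ points in a query box are found in $O(1+k)$ time plus $O(1)$ calls to an oracle. The oracle returns the point with a given index. All instances share look-up tables of $o(n)$ bits, which are built in $o(n)$ time.
\end{lemma}

\section{Space Efficient Covers of Shallow Boxes}
\label{sec:cover}
In this section we fix a set $R\subseteq P$ of $m$ points and an integer $\tau\le m$ that exceeds a suitable constant; in particular $\tau\ge16$. Let
\[
\lambda=\log m/\log\tau,\qquad h=\lceil\log\lambda\rceil .
\]
We write $\|B\|=|B\cap R|$. A box $B$ is \emph{shallow} if $\|B\|\le\tau$. Its \emph{weight} is $\tau+\|B\|$, and the weight of a family of boxes is the sum of their weights.

If $\|B\|\ge s$, we can cut $B$ along any axis into \emph{$s$-slabs}, that is, slabs with at least $s$ and fewer than $2s$ points of $R$ each. The two \emph{$x$-ends} of $B$ are the longest shallow prefix and the longest shallow suffix of $B$ along $x$; they have the same $y$- and $z$-intervals as $B$. A shallow box that is $x$-anchored in $B$ and spans $B$ along $y$ and $z$ lies in an $x$-end. The $z$-ends are defined in the same way.

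A \emph{cover} consists of boxes called \emph{cells}, divided into classes $0,\ldots,h$, and of \emph{exceptional} boxes. A \emph{decomposition} of a box $Q$ is a set of disjoint boxes inside $Q$, called \emph{pieces}, such that
\begin{itemize}
\item every piece is assigned to a cell that contains it,
\item for each class, only $O(1)$ pieces are assigned to cells of that class, and
\item the part of $Q$ outside the pieces lies in the union of the exceptional boxes.
\end{itemize}
We first treat five-sided boxes and then general ones.

\begin{lemma}\label{lemma:five}
For every box $W$ with $\|W\|\ge\tau$ there is a cover in which every shallow box that is $z$-anchored in $W$ has a decomposition. Each cell contains at most $\tau^4$ points of $R$, class $j$ has weight $O(\lambda\|W\|/2^j)$, and the exceptional boxes have weight $O(\lambda\|W\|/\tau)$.
\end{lemma}
\begin{proof}
We build a recursion tree of boxes with root $W$. A box $B$ with $\|B\|\le\tau^4$ is a leaf and becomes a cell. For any other $B$ we do three things. First, the boxes of Lemma~\ref{lemma:cut} for $B\cap R$ become cells. Second, with $s=\lceil\tau\sqrt{\|B\|}\,\rceil$, we cut $B$ into $s$-slabs along $x$ and, separately, into $s$-slabs along $y$. All these slabs are children of $B$. Third, for every $x$-slab $X$ and $y$-slab $Y$, the two $z$-ends of $X\cap Y$ become exceptional.

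{\bf Weights.} A child of $B$ has at least $\tau$ and at most $4\tau\sqrt{\|B\|}$ points. By induction a box of depth $i$ has at most $16\tau^2m^{1/2^i}$ points. For $i=h$ this is at most $16\tau^3\le\tau^4$, so no box has depth greater than $h$. The cells created at depth $i$ form class $h-i$.

A box $B$ creates cells of weight $O(\|B\|)$. It also creates at most $2(\|B\|/s)^2\le2\|B\|/\tau^2$ exceptional boxes, each of weight at most $2\tau$. The sum of $\|B\|$ over depth $i$ is at most $2^i\|W\|$, and $2^h\le2\lambda$. The weight bounds follow.

{\bf Decomposition.} We pass parts of the given box down the tree. Let $Q$ be a part that has reached $B$; it is shallow and $z$-anchored in $B$. Its \emph{type} is the number of axes among $x,y$ on which it is not anchored in $B$. If $B$ is a leaf or the type is $0$, then $Q$ lies in a cell created by $B$ and becomes a piece. Otherwise, if $Q$ lies in a single slab, we pass it to that slab.

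In the remaining case $Q$ meets at least two slabs in each direction. To every $x$-slab that $Q$ meets but does not span along $x$, we pass the part of $Q$ inside it. What is left is a box $Q'$, possibly empty. To every $y$-slab that $Q'$ meets but does not span along $y$, we pass the part of $Q'$ inside it. The remainder spans along $x$ and $y$ every box $X\cap Y$ that it meets, so it is covered by exceptional boxes.

A part passed to an $x$-slab in this case is $x$-anchored in that slab. If $Q$ is already $x$-anchored in $B$, then it spans the outermost $x$-slab on the anchored side. Hence at most one part goes to an $x$-slab, and $Q'$ is still $x$-anchored. Likewise, parts passed to $y$-slabs are $y$-anchored, and there is at most one of them if $Q$ is $y$-anchored. No part loses an anchored axis.

Therefore a part of type $2$ produces either one part or at most four parts of smaller type. A part of type $1$ produces at most three parts, of which at most one has positive type. So at every depth there are at most four parts of positive type and $O(1)$ parts in all.
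\end{proof}

\begin{lemma}\label{lemma:cover}
There is a cover with the following properties.
\begin{enumerate}
\item[(i)] Each cell contains at most $\tau^5$ points of $R$, and class $j$ has weight $O(m\lambda^2/2^j)$.
\item[(ii)] The exceptional boxes have weight $O(m\lambda^2/\tau)$.
\item[(iii)] Every shallow box has a decomposition.
\item[(iv)] Every box $Q$ is covered by pairwise disjoint cells, all but $O(\lambda^2\tau^2)$ of which lie inside $Q$. A data structure of $O(m\lambda^2)$ words lists them in $O(\lambda^2\tau^2L+\|Q\|)$ time.
\end{enumerate}
The cover can be built in $mL^{O(1)}$ expected time, after which a decomposition can be computed in $L^{O(1)}$ time. These exponents do not depend on $\tau$.
\end{lemma}
\begin{proof}
The \emph{$z$-tree} of a box $B$ is defined as follows. If $\|B\|\le\tau^5$, then $B$ is a leaf. Otherwise its children are $\lceil\|B\|/\tau\rceil$-slabs of $B$ along $z$, and we continue recursively. There are at most $\tau$ children, and each has more than $\tau^4$ and at most $4\|B\|/\tau\le\|B\|/\sqrt\tau$ points. Hence the height is $O(\lambda)$. An $x$-tree is defined in the same way.

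We build the $z$-tree of $\Gamma$ and include the cover of Lemma~\ref{lemma:five} for each of its nodes. For every internal node $W$ we build the $x$-tree of $W$. Every internal node $V$ of this $x$-tree is cut along $y$ into $\tau^4$-slabs, called \emph{blocks}. All blocks and the leaves of all these trees are cells of class $0$. For every block $Y$ of $V$, every child $V'$ of $V$, and every child $W'$ of $W$, the two $x$-ends of $Y\cap V'\cap W'$ are exceptional.

{\bf Weights.} The sum of $\|W\|$ over the $z$-tree is $O(m\lambda)$, so the covers of Lemma~\ref{lemma:five} respect (i) and (ii). A point lies in $O(\lambda^2)$ blocks and leaves, and each of these has at least $\tau$ points. Their weight is therefore $O(m\lambda^2)$. A block $Y$ creates exceptional boxes of weight at most $4\tau^3\le4\|Y\|/\tau$. This proves (i) and (ii).

{\bf Decomposition.} Let $Q$ be shallow and let $W$ be the lowest node of the $z$-tree that contains it. If $W$ is a leaf, then $Q$ is the only piece. Otherwise $Q$ meets at least two children of $W$. Its parts in the first and the last of them are $z$-anchored there, and we decompose them by Lemma~\ref{lemma:five}. The rest $Q'$, if non-empty, spans along $z$ every child of $W$ that it meets.

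Let $V$ be the lowest node of the $x$-tree of $W$ that contains $Q'$. If $V$ is a leaf, then $Q'$ is a piece. Otherwise $Q'$ meets at least two children of $V$, so its part in each of them is $x$-anchored. The parts of $Q'$ in the first and the last block of $V$ that it meets become pieces. Any other block $Y$ met by $Q'$ is spanned along $y$. Thus the part of $Q'$ in each box $Y\cap V'\cap W'$ is empty or lies in an $x$-end of that box. This proves (iii).

{\bf Arbitrary Boxes.} As in any range tree, $Q$ is covered by $O(\lambda\tau)$ disjoint nodes of the $z$-tree, each of which is a leaf or is spanned by $Q$ along $z$. For each internal node $W$ among them, $Q\cap W$ is covered by $O(\lambda\tau)$ disjoint nodes of the $x$-tree of $W$, each of which is a leaf or is spanned along $x$. For each internal node $V$ among these, we find by binary search the blocks that meet $Q$. All but two of them lie inside $Q$. These blocks and the selected leaves satisfy (iv).

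The construction consists of sorting and applying Lemma~\ref{lemma:cut} to sets of total size $O(m\lambda^2)$. A decomposition needs $O(L)$ binary searches and queries to Lemma~\ref{lemma:cut}.
\end{proof}

\section{Three-Dimensional Data Structure}
\label{sec:main}
We build a sequence of covers for a sparse random sample of $P$. Queries are answered in the cells of the first cover, and the others serve to recover coordinates. Since the sample is sparse, everything that is stored once per cell takes negligible space. We describe the components first and then analyze decoding and searching.

{\bf The Sample.} Let $c\ge6$ be an integer constant, to be fixed in the proof of Theorem~\ref{theor:main}. We put each point of $P$ into $R$ independently with probability $\rho=L^{-c}$, and let $m=|R|$. With probability $1-o(1)$,
\begin{equation}\label{eq:sample}
\rho n/2\le m\le2\rho n\qquad\mbox{and}\qquad|B\cap P|\le(2\|B\|+64L)/\rho
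\end{equation}
for every box $B$. Indeed, there are at most $2^{6L}$ boxes, and if $\mu=\rho|B\cap P|\ge64L$, the Chernoff bound gives $\Pr[\|B\|<\mu/2]\le e^{-8L}$. We need the second inequality only for cells and exceptional boxes. The construction checks (\ref{eq:sample}) for these and starts again if the check fails.

{\bf Levels.} We may assume that $b\ge5$ is an integer. Define
\[
e_0=0,\quad e_1=1,\quad e_{r+1}=\lceil3e_r/2\rceil\ \ (r\ge1),\qquad a_r=b^{e_r},\qquad\tau_0=L^{c+2},\quad\tau_r=\tau_0^{\,a_r}.
\]
Let $\Delta=\log\tau_0=\Theta(\log L)$, and let $t\ge1$ be the least index with $\tau_t>m$. For $r<t$, \emph{level} $r$ is the cover of Lemma~\ref{lemma:cover} with $\tau=\tau_r$. Its parameter $\lambda$ is at most $L/(a_r\Delta)$, so all class numbers are at most $\log L$. Level $t$ has the single cell $\Gamma$, and on this level every box is its own only piece.

By (\ref{eq:sample}), the number of points of $P$ in a cell or an exceptional box is at most $2/\rho$ times its weight. Let $E$ be the set of points of $P$ that lie in an exceptional box of some level. Lemma~\ref{lemma:cover}(ii) gives $|E|=O(nL^2/\tau_0)=O(n/L^c)$. We store $E$ by Lemma~\ref{lemma:wasteful}.

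Every cell $C$ has an array with one \emph{entry} for each point of $C\cap(P\setminus E)$, in $x$-order. By Lemma~\ref{lemma:cover}(i):
\begin{itemize}
\item a cell of level $r$ has at most $\tau_r^6$ entries (this holds also for $r=t$, as $n\le2m/\rho$);
\item level $r<t$ has $O(nL^2/(a_r\Delta)^2)$ entries;
\item class $j$ of level $0$ has $O(nL^2/(2^j\Delta^2))$ entries.
\end{itemize}

{\bf Pointers.} An entry of level $t$ holds the coordinates of its point, both original and in rank space. Every cell $C$ of a level $r<t$ has a \emph{target level} $r'>r$. For $r\ge1$ the target is $r+1$. For a cell of level $0$ and class $j$ the target is
\[
r(j)=\max\{\,r\le t\;:\;a_r\le\max(b,2^{j/2})\,\}\ \ge\ 1 .
\]
Thus classes with few entries may skip levels. This will make the search time optimal.

Since $\|C\|\le\tau_r^5\le\tau_{r'}$, the box $C$ has a decomposition on level $r'$, with $O(\log L)$ pieces. The \emph{header} of $C$ holds the size and address of its array and the addresses of the cells assigned to these pieces. Every point of $C\cap(P\setminus E)$ lies in a piece. Its entry stores the number of this piece and the index of the point in the assigned cell. This takes $O(a_{r'}\Delta)$ bits and fits into $O(1)$ words. To \emph{decode} an entry, we follow these pointers to level $t$, in constant time per pointer.

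{\bf Search Structures.} The points of every cell of level $0$ that are not in $E$ are stored by Lemma~\ref{lemma:small}, with decoding as the oracle. We also keep the locator of Lemma~\ref{lemma:locate} for $R$ with $\sigma=L^2$. Its regions are shallow on level $0$, and each region stores its decomposition on that level. Finally, we keep the structures of Lemma~\ref{lemma:cover}(iv) for all levels below $t$.

\begin{lemma}\label{lemma:decode}
For $1\le r<t$ we have
\begin{equation}\label{eq:hops}
t-r\le1+\log_{3/2}\frac{\log L}{\log a_r}.
\end{equation}
An entry of level $0$ and class $j$ is decoded in $O\bigl(\log(2+\frac{\log L}{j+1})\bigr)$ time.
\end{lemma}
\begin{proof}
From $\tau_{t-1}\le m$ we get $a_{t-1}\le L$. Hence $(3/2)^{t-1-r}\le e_{t-1}/e_r\le\log L/\log a_r$, which is (\ref{eq:hops}). An entry of class $j$ is decoded with $1+t-r(j)$ pointers. This is $O(1)$ unless $r(j)+1<t$. In that case $\log a_{r(j)+1}>\max(2,j/2)\ge(j+1)/3$, and we apply (\ref{eq:hops}) with $r=r(j)+1$.
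\end{proof}

\begin{lemma}\label{lemma:search}
For a box $Q$ with $k$ points of $P$, in $O(\log L+k)$ time we can report $Q\cap E$ and find exactly one entry of level $0$ for each point of $Q\cap(P\setminus E)$.
\end{lemma}
\begin{proof}
The set $Q\cap E$ is reported by Lemma~\ref{lemma:wasteful}. Suppose first that the locator succeeds on $Q$. Let $Q'$ be one of the at most eight parts and let $Z$ be its region. For each piece $Z'$ of $Z$ we ask the query $Q'\cap Z'$ in the cell assigned to $Z'$. The pieces are disjoint and contain all points of $Z\cap(P\setminus E)$, so each required point is found once.

We query $O(1)$ cells of each class and decode $O(1)$ entries in each of them. By Lemma~\ref{lemma:decode} and the estimate $\log(2+u)=O(1+\sqrt u)$, the time is $O(k)$ plus
\[
\sum_{0\le j\le\log L}O\Bigl(1+\sqrt{\log L/(j+1)}\Bigr)=O(\log L).
\]

Now suppose that the locator fails on $Q=X\times Y\times[z_1,z_2]$. It succeeds on $X\times Y\times[z_1,z_1]$, which contains at most one point. A binary search that maintains a successful lower end and a failing upper end finds, in $O(L\log L)$ time, a value $z$ such that the locator succeeds on $X\times Y\times[z_1,z]$ and fails on $X\times Y\times[z_1,z+1]$. The first of these two boxes contains at least $L^2$ points of $P$, which pay for the binary search. We process it as above and repeat the procedure for $X\times Y\times[z+1,z_2]$.
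\end{proof}

\begin{theorem}\label{theor:main}
Let $2\le b\le\log n$. A set of $n$ points on the $U\times U\times U$ grid can be stored in $O(b\,n\log n/\log\log n)$ words so that orthogonal range reporting queries take $O(\log\log U+k\,\psi(b,k))$ time and emptiness queries take $O(\log\log U)$ time. These bounds hold in the worst case. The expected construction time is $O(n\log^2n)$.
\end{theorem}
\begin{proof}
{\bf Query Time.} We translate the query box $Q$ to rank space and apply Lemma~\ref{lemma:search}. Since $n\le U^3$, this takes $O(\log\log U+k)$ time. For an emptiness query we stop the search after $O(\log L)$ steps; if it has not finished, then $k>0$.

For a reporting query we now know $k$. Let $r$ be the largest index with $1\le r<t$ and $\tau_r^9\le k$, and let $r=0$ if there is none. If $r=0$, we decode the entries that were found. If $r\ge1$, we instead list the cells of level $r$ given by Lemma~\ref{lemma:cover}(iv), decode all their entries, and report the points that lie in $Q$. The cells inside $Q$ have at most $k$ entries in total. The others have $O(L^2\tau_r^2\cdot\tau_r^6)=O(\tau_r^9)=O(k)$ entries, and the listing takes $O(k)$ time. In both cases the time is $O(k(t-r))$.

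It remains to show that $t-r=O(\psi(b,k))$. We may assume $r+1<t$. Then $\log k<9a_{r+1}\Delta$ and $b\le a_{r+1}$, so $a_{r+1}\ge(b+\log k)/(10\Delta)$. If $b+\log k\ge(10\Delta)^2$, then $\log a_{r+1}\ge\frac12\log(b+\log k)$ and the claim follows from (\ref{eq:hops}). Otherwise $\log(b+\log k)=O(\log\log L)$, so $\psi(b,k)=\Omega(\log\log L)$. The claim follows again, because (\ref{eq:hops}) implies $t=O(\log\log L)$.

{\bf Space Usage.} The entries of level $0$ and their share of the structures of Lemma~\ref{lemma:small} take
\[
\sum_{j\ge0}O\Bigl(\frac{nL^2}{2^j\Delta^2}\cdot(b+2^{j/2})\Delta\Bigr)=O\Bigl(\frac{b\,nL^2}{\Delta}\Bigr)
\]
bits. For $r\ge1$ we have $e_{r+1}-2e_r\le(1-e_r)/2\le(1-r)/2$. Hence the entries of levels $1,\ldots,t-1$ take
\[
\sum_{r\ge1}O\Bigl(\frac{nL^2}{a_r^2\Delta^2}\cdot a_{r+1}\Delta\Bigr)=O\Bigl(\frac{nL^2}{\Delta}\sum_{r\ge1}b^{(1-r)/2}\Bigr)=O\Bigl(\frac{nL^2}{\Delta}\Bigr)
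\]
bits. There are $O(mL^2)$ cells and regions, and each needs $O(\log L)$ further words. Together with the locator, the structures of Lemma~\ref{lemma:cover}(iv), and the structure for $E$, this amounts to $O((m+|E|)L^5)=o(n)$ bits. Level $t$ and the reduction to rank space need $O(n)$ words. The total is $O(b\,nL/\Delta)$ words.

{\bf Construction Time.} The covers, the locator, all stored decompositions, and the structure for $E$ are computed in $(m+|E|)L^{O(1)}$ expected time, where the exponent does not depend on $c$. We choose $c$ so large that this is $O(n)$.

We build a range tree~\cite{B80} for $P$ in $O(nL^2)$ time. It lists the points of each of the $O(mL^2)$ cells and exceptional boxes in $O(L^3)$ time plus constant time per point. We abandon the sample as soon as (\ref{eq:sample}) is violated; the expected number of attempts is $O(1)$. Sorting a cell of level $r$ costs $O(a_r\Delta)$ per entry, which sums to $O(nL^2/\Delta)$. To compute a pointer we scan $O(\log L)$ pieces and look up the index in a temporary hash table of all entries. Lemma~\ref{lemma:small} also needs $O(\log L)$ time per entry. There are $O(nL^2/\Delta^2)$ entries, so the expected time is $O(nL^2)$.
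\end{proof}

The choices $b=2$ and $b=\log^\eps n$ give the two ends of the trade-off.

\begin{corollary}\label{cor:ends}
Three-dimensional range reporting queries can be answered in $O(\log\log U+k\log\log\log n)$ time with $O(n\log n/\log\log n)$ space, and in $O(\log\log U+k)$ time with $O(n\log^{1+\eps}n)$ space. Both data structures are built in $O(n\log^2n)$ expected time.
\end{corollary}

\begin{corollary}
For constant $d>3$, $d$-dimensional range reporting queries in rank space can be answered in $O(\log^{d-3}n\log\log n+k\log\log\log n)$ time with $O(n\log^{d-2}n/\log\log n)$ space, and in $O(\log^{d-3+\eps}n+k\log\log\log n)$ time with $O(n(\log n/\log\log n)^{d-2})$ space.
\end{corollary}
\begin{proof}
We use nested range trees of degree $f$ on $d-3$ coordinates and store every canonical set in the first structure of Corollary~\ref{cor:ends}. A point belongs to $O((\log_fn)^{d-3})$ sets, and a query visits $O((f\log_fn)^{d-3})$ sets. We take $f=2$ and $f=\lceil\log^{\eps/d}n\rceil$ respectively.
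\end{proof}

\section{Lower Bound for Decoding Schemes}
\label{sec:lower}
The data structures of~\cite{ABR00,KN09,CLP11,N20}, like ours, first identify an answer by a short local name and then translate that name into coordinates. The following model abstracts the second phase. It charges nothing for the search, for computation, or for addressing.

A \emph{decoding scheme} for $n$-point sets on the $n\times n\times n$ grid has a deterministic algorithm, the \emph{decoder}, that depends only on $n$. For every set $P$ the scheme provides a \emph{directory} of $O(n)$ bits and a collection of \emph{records}. A record is a non-empty bit string; it has a unique, arbitrary name and is \emph{owned} by one point of $P$. For every box $Q$ with $k$ points and every $p\in Q\cap P$, there must be a \emph{handle} of $O(\log k+\log\log n)$ bits with the following property. Given $Q$, the handle, and the directory, the decoder adaptively requests records by name, all of them owned by $p$, and then outputs $p$. We may assume that it never requests a record twice. The \emph{size} of the scheme on $P$ is the total length of the records.

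The structure of Theorem~\ref{theor:main} yields such a scheme. Its entries are the records, and the components counted as $o(n)$ bits form the directory. A handle specifies which of the entries found or scanned by the query, or which point of $Q\cap E$, is meant. For the reduction to rank space, the directory keeps every $L^2$-th coordinate on each axis, and the handle gives the offsets of the six query ranks. The essential restriction of the model is that the decoder of a point reads no records of other points.

The hard queries below are dyadic boxes of equal volume, as in Chazelle's lower bound for pointer machines~\cite{Ch90}. For the planar ball inheritance problem, Gr{\o}nlund and Larsen~\cite{GL16} proved a lower bound without any ownership restriction.

\begin{theorem}\label{theor:lower}
Let $n$ and $K$ be powers of two with $\log^2n\le K\le2^{\sqrt{\log n}}$. Suppose that for every $P$ and every box containing between $K/2$ and $2K$ points, a decoding scheme reads on average at most $t$ records per point of the box. Then for some $P$ its size in bits is
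\[
\Omega\bigl(n\log^{2+\delta}n/\log K\bigr),\qquad\mbox{where }\delta=81^{-t}/4 .
\]
\end{theorem}
\begin{proof}
A \emph{shape} is a triple $(i,j,l)$ of non-negative integers with $i+j+l=L-\log K$. The number $M$ of shapes satisfies $L^2/4\le M\le L^2$. A shape partitions the grid into $n/K$ boxes with sides $n/2^i$, $n/2^j$, $n/2^l$. We consider only these boxes. We pad the handles for boxes with at most $2K$ points to a common length $\eta=O(\log K)$ with $\eta\ge2\log L$.

The idea is that after reading few bits the decoder can reach a given record only from a small set of similar shapes.

{\bf States.} Fix a directory. A \emph{state} consists of a box and a sequence of non-empty bit strings, which stand for the handle and the records read so far. Its \emph{length} is the total length of these strings. A state determines the next request or the output of the decoder. For $\ell\ge\eta$ the number of states of length at most $\ell$ is at most $(n/K)M4^\ell\le(n/K)8^\ell$.

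For an integer $\ell\ge\eta$, call a name \emph{$\ell$-popular} if it is requested by more than $16^\ell$ states of length at most $\ell$. There are at most $n2^{-\ell}$ such names. So at most $n/4$ names are \emph{popular}, that is, $\ell$-popular for some $\ell$.

Call a grid point \emph{bad} in either of two cases.
\begin{enumerate}
\item[(a)] It is the output of a state of length at most $L/2$.
\item[(b)] For some integer $\ell\ge\eta$ it lies in the boxes of two states of length at most $\ell$ that request the same name, this name is not $\ell$-popular, and the shapes of the two boxes differ by at least $8\ell$ in some component.
\end{enumerate}
Case (a) applies to at most $n8^{L/2}=n^{5/2}$ of the $n^3$ grid points. In case (b), for a fixed $\ell$, there are at most $(n/K)8^\ell16^\ell$ pairs of states. The two boxes of a pair intersect in at most a $(K/n)2^{-8\ell}$ fraction of the grid. Thus the fraction of bad points is at most $n^{-1/2}+\sum_{\ell\ge\eta}2^{-\ell}\le3/L^2$.

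{\bf The Point Set.} Choose $n$ grid points independently and uniformly. For a fixed directory, the probability that at least $n/4$ of them are bad is at most $2^n(3/L^2)^{n/4}$. There are only $2^{O(n)}$ directories, so with probability $1-o(1)$ this happens for none of them. With probability $1-o(1)$ the points are also distinct and, by the Chernoff bound and $K\ge L^2$, every box contains between $K/2$ and $2K$ of them.

Fix a set $P$ with all these properties, together with its directory and records. At least $n/2$ of its points are \emph{good}: they are not bad and own no record with a popular name.

For every point $p$ and every shape, consider the \emph{run} of the decoder that outputs $p$ for the box of this shape containing $p$. There are $nM$ runs, and at most a quarter of them read more than $4t$ records. Hence at least $nM/4$ runs belong to good points and read at most $4t$ records. We keep only these runs.

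{\bf Charging.} When a run reads a record of length $w$ in a state of length $\ell$, it pays $w\eta/\ell^3$ to that record. All runs that read a given record belong to its owner, so they have different shapes and their boxes contain the owner. Since the owner is good, the runs that read the record in states of length at most $\ell$ have shapes that differ by less than $8\ell$ in every component. There are at most $64\ell^2$ such runs. Grouping the runs according to $2^i\eta\le\ell<2^{i+1}\eta$, we see that the record receives at most
\[
\sum_{i\ge0}64(2^{i+1}\eta)^2\cdot\frac{w\eta}{(2^i\eta)^3}=512\,w .
\]

Now consider a run whose states have lengths $\eta x_0<\eta x_1<\cdots<\eta x_u$. Here $x_0=1$ and $u\le4t$. By (a) and $\eta=O(\sqrt L)$ we have $x_u>L/(2\eta)\ge L^{1/4}$. The run pays $\beta/\eta$ in total, where
\[
\beta=\sum_{i=1}^u\frac{x_i-x_{i-1}}{x_{i-1}^3}\ \ge\ \int_1^{x_u}\frac{dx}{x^3}\ \ge\ \frac38 .
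\]
Every term of the sum is at most $\beta$, so $x_i\le(1+\beta)x_{i-1}^3$ and $x_u\le(1+\beta)^{3^u}$. It follows that $1+\beta\ge L^\delta$, and therefore $\beta\ge(1+\beta)/4\ge L^\delta/4$. Comparing what the runs pay with what the records receive, we find that the size is $\Omega(nML^\delta/\eta)$.
\end{proof}

With $K=\Theta(\log^2n)$ and words of $\Theta(\log n)$ bits, the theorem says that a decoding scheme needs $\Omega(n\log n/\log\log n)$ words for every $t$, and $n\log^{1+\Omega(1)}n$ words if $t=O(1)$. More generally, if its size is $O(b\,n\log n/\log\log n)$ words, then $\log^\delta n=O(b\log K)$, which gives $1+t=\Omega(\psi(b,K))$. For $K>2^{\sqrt{\log n}}$ we have $\psi(b,K)=O(1)$. Thus for answers of size at least $\log^2n$, the cost per point in Theorem~\ref{theor:main} is optimal in this model up to a constant factor.

\section*{Appendix. Proof of Lemma~\ref{lemma:small}}
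Grossi, Orlandi, Raman, and Rao~\cite[Lemma~3.3]{GORR09} index a sorted array of $m$ integers from a universe of size $u$ with $O(m\log\log u)$ additional bits. A predecessor query takes $O(1+\log m/\log\log u)$ steps, including the accesses to the array, and uses a shared table of $O(u^\gamma)$ bits for a constant $\gamma<1$. The index is a B-tree of Patricia tries and is built by a scan of the sorted array. For $u=2^L$ and $m\le L^{O(1)}$ a query takes $O(1)$ steps.

We keep such an index for each axis, together with the permutations that map $y$- and $z$-ranks to indices. An array access is then one call to the oracle. So a query is translated to the rank space of $S$ in constant time and $O(1)$ oracle calls.

Let $g$ be the largest power of two not exceeding $L^{1/4}$, and write the $x$- and $y$-ranks with $H=O(1)$ digits in base $g$. For each pair $0\le i,j<H$ we give every point a key and a label. The \emph{key} consists of the first $i$ digits of its $x$-rank, the first $j$ digits of its $y$-rank, and its $z$-rank; keys are ordered lexicographically. The \emph{label} is the pair formed by the next digit of the $x$-rank and the next digit of the $y$-rank.

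An interval of ranks is a disjoint union of at most $2H$ sets, in each of which a prefix of the digits is fixed and the next digit ranges over an interval. Hence the query splits into $O(1)$ disjoint queries of the following form: for one pair $(i,j)$, find the points whose key lies in a given interval and whose label lies in a given rectangle.

For each $(i,j)$ we store the points in key order in a tree of degree $g$, laid out level by level. A leaf holds the keys, labels, and indices of $g^2$ consecutive points; the last leaf may hold fewer. An internal node stores, for each child, the smallest key, the largest key, and the set of labels below that child, the last as a vector of $g^2$ bits. The tree has constant height, occupies $O(L+m\log L)$ bits, and is built in $O(1+m\log L)$ time.

A node and a query together have $O(g^3)=o(L)$ bits. A shared table of size $n^{o(1)}$ therefore lists the answers in a leaf. For an internal node it lists the children whose key range meets the interval and whose label set meets the rectangle, and we visit these children recursively. On each level of the tree, all but two of the visited nodes have their key range inside the interval and thus contain an answer. The time is $O(1+k)$.\hfill$\Box$

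\end{document}
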